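\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TL}{\mathcal{T}}
\newcommand{\Sym}{\mathscr{S}}
\newcommand{\length}{\mathscr{L}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\tpc}{\mathrm{tpc}_\pi}
\newcommand{\g}{\gamma}
\newcommand{\vth}{\vartheta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}

\title[Dihedral elastic torus knots]{Dihedral elastic torus knots via the
classical F\'ary--Milnor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
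\keywords{Bending energy, elastic knots, total curvature, dihedral symmetry}

\begin{document}

\begin{abstract}
Gilsbach, Reiter, and von der Mosel showed that the dihedral elastic
$(2,b)$-torus knot is a planar figure-eight made of two circles, and that
this shape characterizes the $(2,b)$-torus knots. We give a short proof of
their theorem. It needs no lower bound for the curvature of
self-intersecting limit curves, no stability theory of elasticae, and no
analysis of braids. The classical F\'ary--Milnor theorem provides an
\emph{upper} bound for the curvature of the limit, and the knot class is read
off in cylindrical coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Elastic knots model closed loops of very thin springy wire. Following von der
Mosel~\cite{vdM} and Gerlach et al.~\cite{GeRM}, one adds a small
self-repulsive term to the bending energy
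\[
E(\g):=\int_\g\kappa^2\,ds,
\]
minimizes the sum in a knot class $\K$, and lets the repulsion tend to zero.
With ropelength as the repulsive term, the limit for a $(2,b)$-torus knot is
the doubly covered circle~\cite{GeRM}. Gilsbach et al.~\cite{GiRM} proved
that a different shape appears if one imposes a symmetry. They work with the
total energy
\begin{equation}\label{eq:total}
E_\vth:=E+\vth\,\TP_q^{1/(q-2)},\qquad \vth>0,
\end{equation}
where $q\in(2,4]$ is fixed and $\TP_q$ is the tangent-point energy recalled
in Section~\ref{sec:TP}. The aim of this note is an elementary proof of their
main result.

\subsection*{Symmetric configurations}
We identify $(x_1,x_2,x_3)\in\R^3$ with
$(w,y):=(x_3+ix_1,x_2)\in\C\times\R$. The half-turns about the second and
third coordinate axes then read
\[
R_2(w,y)=(-w,y),\qquad R_3(w,y)=(\bar w,-y).
\]
They generate the dihedral group $D_2$. A closed curve $\g:\R/\Z\to\R^3$ is
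called \emph{$D_2$-symmetric} if, for all $t$,
\begin{align}
\g(t+\tfrac12)&=R_2\g(t),\label{eq:half}\\
\g(-t)&=R_3\g(t).\label{eq:flip}
\end{align}
This is the notion used in~\cite{GiRM}; the third relation required there,
$\g(\frac12-t)=R_2R_3\g(t)$, follows from these two. By a \emph{knot} we mean
an injective curve $\g\in W^{2,2}(\R/\Z,\R^3)$ with $|\g'|>0$. Let $\Sym(\K)$
be the set of $D_2$-symmetric knots of class $\K$ and length
$\length(\g)=1$, and put
\[
e(\K):=\inf_{\Sym(\K)}E,\qquad \inf\emptyset:=\infty .
\]

\begin{definition}[Symmetric elastic knots {\cite{GiRM}}]\label{def:elastic}
A \emph{symmetric minimizer} $\Gamma_\vth$ for $\K$ is an arclength
parametrized minimizer of $E_\vth$ on $\Sym(\K)$. A \emph{$D_2$-elastic knot}
for $\K$ is a limit, weakly in $W^{2,2}$ and strongly in $C^1$, of symmetric
minimizers $\Gamma_{\vth_j}$ with $\vth_j\to0$.
\end{definition}

\subsection*{The shape of dihedral elastic torus knots}
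Consider the plane circle
\begin{equation}\label{eq:m0}
m_0(t)=(\rho_0(t),y_0(t)):=\tfrac1{4\pi}\,(1-\cos4\pi t,\ \sin4\pi t),
\qquad t\in\R/\tfrac12\Z .
\end{equation}
The \emph{tangential pair of co-planar circles} is the closed curve
\[
\tpc(t):=\begin{cases}
(i\rho_0(t),\,y_0(t)) & \text{for }0\le t\le\frac12,\\
(-i\rho_0(t),\,y_0(t)) & \text{for }\frac12\le t\le1.
\end{cases}
\]
It is $D_2$-symmetric, of class $C^{1,1}$, and parametrized by arclength, with
$|\tpc''|=4\pi$ almost everywhere. For odd $b$, the torus knot class
$\TL(2,b)$ is the class of
\begin{equation}\label{eq:model}
t\mapsto\big((1+\rho_0(t))\,e^{2\pi ibt},\ y_0(t)\big),\qquad t\in\R/\Z,
\end{equation}
which runs twice around the tube of a round torus and $b$ times around its
axis. This class is trivial if and only if $|b|=1$ \cite[Chapter~3]{BZ}. (The
opposite convention for handedness only exchanges $b$ and $-b$.)

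\begin{theorem}[$D_2$-elastic $(2,b)$-torus knots
{\cite[Theorem~1.6]{GiRM}}]\label{thm:main}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $b$ be odd, $|b|\ge3$. Then $\TL(2,b)$ has a $D_2$-elastic knot,
and each such knot equals $\tpc$ up to isometry and reparametrization.
Moreover, for every sequence of symmetric minimizers $\Gamma_{\vth_j}$ with
$\vth_j\to0$ there are rigid motions $A_j$ and numbers $a_j$ such that
$A_j\Gamma_{\vth_j}(\cdot+a_j)\to\tpc$ strongly in $W^{2,2}$.
\item If some $D_2$-elastic knot for a class $\K$ equals $\tpc$ up to
isometry and reparametrization, then $\K=\TL(2,b)$ for an odd $b$ with
$|b|\ge3$.
\item If $\K$ is non-trivial and $e(\K)\le(4\pi)^2$, then $\K=\TL(2,b)$ for
an odd $b$ with $|b|\ge3$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.6]{GiRM} the $\Gamma_\vth$ are called symmetric
\emph{critical} knots. They are the critical points constructed in that
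paper, namely the symmetric minimizers, which are critical by Palais's
principle~\cite{Palais}. The convergence is proved there for these curves
\cite[Theorems~4.1 and~4.5]{GiRM}, and we read the statement in the same way.
Our argument covers every sequence of symmetric non-trivial knots whose
bending energy tends to $(4\pi)^2$, critical or not; see
Theorem~\ref{thm:rigidity}.

\subsection*{Earlier proofs}
Bending energy may drop along a weakly convergent sequence, and the limit
$\Gamma$ of a sequence of knots need not be a knot. To recover the lower bound
$E(\Gamma)\ge(4\pi)^2$, the proof in \cite{GiRM} invokes the extension of the
F\'ary--Milnor theorem to the $C^1$-closure of a knot class
\cite[Theorem~A.1]{GeRM}, which rests on Denne's alternating
quadrisecants~\cite{Denne}. It then finds a double point by the stability
theorem of Langer and Singer~\cite{LS}, and it takes the knot classes near
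$\tpc$ from the analysis in \cite[Section~4]{GeRM}.

Two other ways to the lower bound are now available. Miura~\cite{Miura}
extended Milnor's bridge index inequality to the $C^1$-closure by deforming
the approximating knots near their extrema in a generic direction. This is
the input needed for the classification of circular elastic knots
in~\cite{RvM1}. Reiter and von der Mosel~\cite{RvM2} apply Milnor's
inequality to the approximating knots, as we do. They carry it over to the
limit by a general theorem, proved with defect measures, that minimizing
sequences in a knot class lose no bending energy.

\subsection*{The present proof}
Our first observation is that the lower bound for the limit is not needed. For
a non-trivial knot $\g$ of length one, the classical F\'ary--Milnor theorem
gives
\begin{equation}\label{eq:key}
\int_\g(\kappa-4\pi)^2\,ds
=E(\g)-8\pi\int_\g\kappa\,ds+(4\pi)^2
\le E(\g)-(4\pi)^2 .
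\end{equation}
So if the energies tend to $(4\pi)^2$, the limit has curvature \emph{at most}
$4\pi$. Such a curve is not a non-trivial knot, hence it has a double point,
and it is just long enough to close up twice. This forces two circles. That
no energy was lost comes out at the end, for free.

The second observation is that the distance from the axis of $R_2$ and the
height along this axis turn $\tpc$ into the \emph{embedded} circle $m_0$. As a
result, every nearby symmetric knot lies on a torus of revolution, which
reveals its class. The same coordinates give comparison curves by a single
formula.

Two ingredients are adapted from earlier work. Lemma~\ref{lem:loop} is a
Schur-type estimate, used for constant curvature in
\cite[Proposition~3.3]{GeRM}. The idea of twisting the comparison curves
inside a neck of length $\delta$ and width $\delta^2$ is from~\cite{GiRM}.
No result of \cite{GiRM,GeRM,Miura,RvM1,RvM2} is assumed below.

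\subsection*{Outline}
Section~\ref{sec:prelim} states the standard facts that we quote. In
Section~\ref{sec:sym} we characterize $\tpc$ and determine the class of the
symmetric knots close to it. Section~\ref{sec:existence} contains the direct
method and the rigidity theorem. The comparison curves and the proof of
Theorem~\ref{thm:main} follow in Section~\ref{sec:torus}, and
Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Total curvature}
We use the theorem of F\'ary~\cite{Fary} and Milnor~\cite{Milnor} in Milnor's
strict form.

\begin{theorem}[F\'ary--Milnor {\cite[Section~4]{Milnor}}]\label{thm:FM}
Every non-trivial knot $\g$ that is parametrized by arclength satisfies
$\int_0^1|\g''|\,dt>4\pi$.
\end{theorem}

Milnor defines total curvature for arbitrary curves through inscribed
polygons. For our curves it equals the length $\int_0^1|\g''|\,dt$ of the
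tangent indicatrix \cite[Proposition~3.1]{Sullivan}.

\subsection{Isotopy stability}

\begin{lemma}[Knot classes are $C^1$-open {\cite{Blatt09,DS,DEJ}}]
\label{lem:isotopy}
Every regular injective curve in $C^1(\R/\ell\Z,\R^3)$, $\ell>0$, has a
$C^1$-neighbourhood consisting of regular injective curves of the same knot
class.
\end{lemma}

In particular, the knot class is constant along any $C^1$-continuous path of
regular injective curves.

\subsection{Tangent-point energy}\label{sec:TP}
This energy is invariant under reparametrization. For an arclength
parametrized knot it is given by
\begin{equation}\label{eq:TP}
\TP_q(\g)=\int_0^1\!\!\int_0^1
\left(\frac{2\,|\g'(s)\times(\g(t)-\g(s))|}{|\g(t)-\g(s)|^2}\right)^{q}ds\,dt .
\end{equation}
The following two properties serve only to show that the objects in
Definition~\ref{def:elastic} exist and have almost minimal bending energy.

\begin{lemma}[Finiteness and self-avoidance
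{\cite[Propositions~2.4 and~2.7]{BR}}]\label{lem:TP}
Let $q\in(2,4]$. Every knot has finite energy $\TP_q$. For each $M>0$ there is
$c=c(q,M)>0$ such that every arclength parametrized knot with
$\TP_q(\g)\le M$ satisfies $|\g(s)-\g(t)|\ge c\,|s-t|_{\R/\Z}$ for all $s,t$.
\end{lemma}

In \cite{BR} finiteness is stated for the Sobolev class $W^{2-1/q,q}$, which
contains $W^{2,2}$ for these $q$; see also~\cite{Blatt13}.

\section{Symmetric curves and their profiles}\label{sec:sym}

Only the symmetry \eqref{eq:half} is used in this section. We begin with the
special case of Schur's comparison theorem that we need, and include the usual
proof by projection onto the middle tangent.

\begin{lemma}[Shortest loops]\label{lem:loop}
Let $0<l\le\frac14$, and let $\g\in W^{2,2}((-l,l),\R^3)$ satisfy $|\g'|=1$,
$|\g''|\le4\pi$ a.e., and $\g(-l)=\g(l)$. Then $l=\frac14$, and $\g$ runs once
through a round circle. In particular, $\g'(-l)=\g'(l)$.
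\end{lemma}

\begin{proof}
The tangent $T:=\g'$ moves on the unit sphere with speed at most $4\pi$, so
the angle between $T(t)$ and $T(0)$ is at most $4\pi|t|\le\pi$. Therefore
\[
0=\int_{-l}^{l}\langle T(t),T(0)\rangle\,dt
\ge\int_{-l}^{l}\cos4\pi t\,dt=\frac{\sin4\pi l}{2\pi}\ge0 .
\]
Hence $l=\frac14$, and the angle equals $4\pi|t|$ for every $t$. Both halves
of $T$ join $T(0)$ to $-T(0)$ and have length at most $\pi$, so they are great
semicircles:
\[
T(\pm t)=\cos(4\pi t)\,T(0)+\sin(4\pi t)\,n_\pm
\qquad\text{for }0\le t\le\tfrac14,
\]
with unit vectors $n_\pm\perp T(0)$. Now $0=\int_{-l}^lT\,dt=(n_++n_-)/(2\pi)$.
Thus $T(t)=\cos(4\pi t)\,T(0)+\sin(4\pi t)\,n_+$ on all of
$[-\frac14,\frac14]$.
\end{proof}

\begin{lemma}[Characterization of $\tpc$]\label{lem:eight}
Let $\Gamma\in W^{2,2}(\R/\Z,\R^3)$ satisfy \eqref{eq:half}, $|\Gamma'|=1$,
and $|\Gamma''|\le4\pi$ a.e. If $\Gamma$ is not injective, then
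\begin{equation}\label{eq:normal}
A\,\Gamma(\cdot+a)=\tpc
\end{equation}
for some $a\in\R$ and some orientation preserving rigid motion $A$ that
commutes with $R_2$.
\end{lemma}

\begin{proof}
A double point cuts $\Gamma$ into two loops, one of which has length at most
$\frac12$. By Lemma~\ref{lem:loop} this loop is a round circle
$\Gamma|_{[a,a+1/2]}$, with the same position and the same tangent at both
ends. In view of \eqref{eq:half}, the half-turn $R_2$ fixes $\Gamma(a)$ and
$\Gamma'(a)$. So the circle touches the $y$-axis at $\Gamma(a)$.

Translate along this axis to get $\Gamma(a)=0$, apply $R_3$ if necessary to
get $\Gamma'(a)=(0,1)$, and rotate about the axis to move the centre of the
circle to $(\frac{i}{4\pi},0)$. The composition $A$ of these motions commutes
with $R_2$, and \eqref{eq:normal} holds on $[0,\frac12]$. Both sides satisfy
\eqref{eq:half}, so they agree everywhere.
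\end{proof}

To describe the knots near $\tpc$ we write curves as
$\g=(\rho e^{i\varphi},y)$ and call the plane curve $m=(\rho,y)$ the
\emph{profile} of $\g$. Using Lemma~\ref{lem:isotopy}, we fix an open ball
$\mathcal U$ around the circle $m_0$ in $C^1(\R/\frac12\Z,\R^2)$ that contains
only regular injective curves.

\begin{lemma}[Curves with almost circular profile]\label{lem:lift}
Let $m=(\rho,y)\in\mathcal U$ with $\rho>0$, let $b$ be odd, and let
$\varphi\in C^1(\R)$ satisfy
\begin{equation}\label{eq:phi}
\varphi(t+\tfrac12)=\varphi(t)+b\pi\qquad\text{for all }t .
\end{equation}
Then $\g:=(\rho e^{i\varphi},y)$ satisfies \eqref{eq:half} and is a regular
injective curve on $\R/\Z$ of class $\TL(2,b)$.
\end{lemma}

\begin{proof}
Since $e^{ib\pi}=-1$, we have \eqref{eq:half}, and $\g$ is regular because
$|\g'|\ge|m'|$. If $\g(s)=\g(t)$, then $m(s)=m(t)$, so $t=s$ or
$t=s+\frac12$ in $\R/\Z$. The second case is impossible, as $R_2$ fixes no
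point with $\rho>0$.

So far we have used only \eqref{eq:phi} and that the profile is regular and
injective with $\rho>0$. These properties hold for each of the pairs
\[
m^\sigma:=(1-\sigma)m+\sigma m_0+(\sigma,0),\qquad
\varphi^\sigma(t):=(1-\sigma)\varphi(t)+2\pi\sigma bt,
\]
$0\le\sigma\le1$, because $m^\sigma$ is a translate of an element of
$\mathcal U$ and has positive first component. The associated space curves
form a $C^1$-continuous path of regular injective curves from $\g$ to the
torus knot \eqref{eq:model}.
\end{proof}

\begin{proposition}[Symmetric knots near $\tpc$]\label{prop:near}
Suppose that knots $\g_k$ satisfying \eqref{eq:half} converge in $C^1$ to a
curve $\Gamma$ as in Lemma~\ref{lem:eight} that is not injective. Then for all
large $k$ there is an odd $b_k$ such that $\g_k$ belongs to $\TL(2,b_k)$.
\end{proposition}

\begin{proof}
The normalization in \eqref{eq:normal} preserves \eqref{eq:half} and knot
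classes, so we may assume $\Gamma=\tpc=:(w,y_0)$. Write $\g_k=(w_k,y_k)$. The
function $w_k$ has no zero, since $w_k(t)=0$ would give
$\g_k(t+\frac12)=\g_k(t)$. Hence $w_k=\rho_ke^{i\varphi_k}$ with
$C^1$-functions $\rho_k>0$ and $\varphi_k$ on $\R$. By \eqref{eq:half} the
profile $m_k:=(\rho_k,y_k)$ has period $\frac12$, and $\varphi_k$ satisfies
\eqref{eq:phi} for some odd $b_k$. In view of Lemma~\ref{lem:lift} it suffices
to show that $m_k\to m_0$ in $C^1$.

Since $|w|=\rho_0$, only the uniform convergence of $\rho_k'$ is in question.
Let $\eps>0$. Where $\operatorname{dist}(t,\frac12\Z)\ge\eps$, the function
$|w|$ is bounded away from zero, so
$\rho_k'=\operatorname{Re}(\bar w_kw_k')/|w_k|$ tends to $\rho_0'$ uniformly
there. At all other $t$ we have $|w'|=|\rho_0'|=|\sin4\pi t|\le4\pi\eps$, and
therefore
\[
|\rho_k'-\rho_0'|\le|w_k'|+|\rho_0'|\le\|w_k'-w'\|_{L^\infty}+8\pi\eps .
\]
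Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Existence and rigidity under the symmetry constraint}
\label{sec:existence}

We record two simple facts. First, \emph{reparametrization by arclength
preserves $\Sym(\K)$}. Indeed, for $\g\in\Sym(\K)$ the speed $|\g'|$ is even
and $\frac12$-periodic. So $s(t):=\int_0^t|\g'|$ and its inverse commute with
$t\mapsto-t$ and $t\mapsto t+\frac12$.

Second, \emph{a sequence of arclength parametrized $D_2$-symmetric curves with
bounded bending energy is bounded in $W^{2,2}$}. Indeed, the mean value of
such a curve is fixed by $R_2$ and $R_3$ and hence zero, so $|\g|\le1$, while
$|\g'|=1$ and $\|\g''\|_{L^2}^2=E(\g)$. A subsequence thus converges weakly in
$W^{2,2}$ and strongly in $C^1$. The limit is $D_2$-symmetric and parametrized
by arclength, and $E$ is lower semicontinuous along the subsequence. We refer
to this as \emph{compactness}.

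The next statement is the usual direct method, as in \cite[Section~4]{GiRM}.

\begin{proposition}[Existence]\label{prop:existence}
If $\Sym(\K)\ne\emptyset$, then symmetric minimizers $\Gamma_\vth$ exist for
all $\vth>0$, and any choice of them satisfies
\begin{equation}\label{eq:limsup}
\limsup_{\vth\to0}E(\Gamma_\vth)\le e(\K).
\end{equation}
Moreover, $D_2$-elastic knots for $\K$ exist, and each has bending energy at
most $e(\K)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:TP}, $E_\vth$ is finite on $\Sym(\K)$. Along an arclength
parametrized minimizing sequence both $E$ and $\TP_q$ are bounded, and
compactness provides a limit $\Gamma_\vth$. It is injective by
Lemma~\ref{lem:TP}, hence in $\Sym(\K)$ by Lemma~\ref{lem:isotopy}. The
integrands in \eqref{eq:TP} converge pointwise for $s\ne t$, so Fatou's lemma
and the lower semicontinuity of $E$ show that $\Gamma_\vth$ is a minimizer.

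For every $\beta\in\Sym(\K)$ we have
$E(\Gamma_\vth)\le E_\vth(\beta)\to E(\beta)$ as $\vth\to0$. This proves
\eqref{eq:limsup}, and the last assertion follows by compactness.
\end{proof}

We come to the core of the proof.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\g_k$ be arclength parametrized, $D_2$-symmetric, non-trivial knots,
possibly of different classes, with
\[
\limsup_{k\to\infty}E(\g_k)\le(4\pi)^2 .
\]
Then a subsequence converges strongly in $W^{2,2}$ to a curve $\Gamma$
satisfying \eqref{eq:normal}, and each member of this subsequence belongs to
some class $\TL(2,b_k)$ with $b_k$ odd and $|b_k|\ge3$.
\end{theorem}

\begin{proof}
By compactness we may assume that $\g_k\to\Gamma$ weakly in $W^{2,2}$ and
strongly in $C^1$. Theorem~\ref{thm:FM} gives \eqref{eq:key} for each $\g_k$.
Consequently $E(\g_k)\to(4\pi)^2$, and $|\g_k''|\to4\pi$ in $L^2$. For $s<t$
we obtain
\[
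|\Gamma'(t)-\Gamma'(s)|=\lim_{k\to\infty}|\g_k'(t)-\g_k'(s)|
\le\lim_{k\to\infty}\int_s^t|\g_k''|=4\pi(t-s),
\]
that is, $|\Gamma''|\le4\pi$ a.e.

If $\Gamma$ were injective, Lemma~\ref{lem:isotopy} would make it a
non-trivial knot of total curvature at most $4\pi$, against
Theorem~\ref{thm:FM}. So Lemma~\ref{lem:eight} applies and yields
\eqref{eq:normal}. In particular
$\|\Gamma''\|_{L^2}^2=(4\pi)^2=\lim_k\|\g_k''\|_{L^2}^2$, which turns weak
into strong convergence. By Proposition~\ref{prop:near}, all but finitely many
$\g_k$ lie in a class $\TL(2,b_k)$ with $b_k$ odd, and $|b_k|\ge3$ because
$\g_k$ is non-trivial.
\end{proof}

\section{Symmetric torus knots of almost minimal bending energy}
\label{sec:torus}

\begin{lemma}[Comparison curves]\label{lem:comparison}
For every odd $b$ we have $e(\TL(2,b))\le(4\pi)^2$. In particular,
$\Sym(\TL(2,b))$ is not empty.
\end{lemma}

\begin{proof}
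Fix an odd function $\chi\in C^\infty(\R)$ with $\chi=1$ on $[1,\infty)$. For
$0<\delta<\frac14$ set $\varphi(t):=\frac{b\pi}2\chi(t/\delta)$ on
$[-\frac14,\frac14]$, and extend $\varphi$ by \eqref{eq:phi} to a smooth odd
function on $\R$. Define
\[
\beta_\delta:=(\rho e^{i\varphi},y_0),\qquad\rho:=\rho_0+\delta^2 .
\]
For small $\delta$, Lemma~\ref{lem:lift} shows that $\beta_\delta$ is a knot
of class $\TL(2,b)$ satisfying \eqref{eq:half}. It also satisfies
\eqref{eq:flip}, because $\rho$ is even while $\varphi$ and $y_0$ are odd.

Where $\operatorname{dist}(t,\frac12\Z)>\delta$, the angle $\varphi$ is
locally constant, so $\beta_\delta$ has speed $1$ and curvature $4\pi$. On the
rest of $\R/\Z$, a set of measure $4\delta$, we have
\[
\rho=O(\delta^2),\quad\rho'=O(\delta),\quad
\varphi'=O(\delta^{-1}),\quad\varphi''=O(\delta^{-2}),
\]
and $|\rho''|,|y_0''|\le4\pi$. On this set, therefore,
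$|\beta_\delta'|^2=1+\rho^2\varphi'^2=1+O(\delta^2)$, and
\[
\beta_\delta''=\Big(\big(\rho''-\rho\varphi'^2
+i(2\rho'\varphi'+\rho\varphi'')\big)e^{i\varphi},\ y_0''\Big)=O(1).
\]
Thus the speed and the curvature $\kappa\le|\beta_\delta''|/|\beta_\delta'|^2$
are bounded independently of $\delta$. It follows that
$\length(\beta_\delta)\to1$ and $E(\beta_\delta)\to(4\pi)^2$ as $\delta\to0$.
The rescaled curves $\beta_\delta/\length(\beta_\delta)$ lie in
$\Sym(\TL(2,b))$ and have bending energy
$\length(\beta_\delta)E(\beta_\delta)\to(4\pi)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:comparison} and Proposition~\ref{prop:existence},
symmetric minimizers and $D_2$-elastic knots for $\TL(2,b)$ exist, and
$\limsup_jE(\Gamma_{\vth_j})\le(4\pi)^2$ whenever $\vth_j\to0$. Let $\mathscr
F$ be the set of curves obtained from $\tpc$ by rigid motions and shifts of
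the parameter. By Theorem~\ref{thm:rigidity}, every subsequence of
$(\Gamma_{\vth_j})$ has a further subsequence that converges strongly in
$W^{2,2}$ to an element of $\mathscr F$. Hence every $D_2$-elastic knot lies
in $\mathscr F$, and the $W^{2,2}$-distance from $\Gamma_{\vth_j}$ to
$\mathscr F$ tends to zero. Since rigid motions and shifts preserve
$W^{2,2}$-distances, this gives the $A_j$ and $a_j$.

(ii) Let $\Gamma_0$ be the $D_2$-elastic knot in question. It is
$D_2$-symmetric and parametrized by arclength. By assumption it has a double
point and curvature $4\pi$ a.e. As $\Gamma_0$ is a $C^1$-limit of knots in
$\Sym(\K)$, Proposition~\ref{prop:near} gives $\K=\TL(2,b)$ for an odd $b$. If
$|b|=1$, then $\K$ is trivial and $\Sym(\K)$ contains the circle
$t\mapsto(\frac1{2\pi}e^{2\pi it},0)$. Proposition~\ref{prop:existence} would
then give $(4\pi)^2=E(\Gamma_0)\le e(\K)\le(2\pi)^2$, which is absurd.

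(iii) Apply Theorem~\ref{thm:rigidity} to an arclength parametrized sequence
in $\Sym(\K)$ whose bending energy tends to $e(\K)$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\subsection{A uniform energy gap}
Theorem~\ref{thm:rigidity} allows the knot class to vary. Arguing by
contradiction, one obtains a single constant $\eta>0$ such that
$e(\K)\ge(4\pi)^2+\eta$ for every non-trivial class $\K$ other than the
$\TL(2,b)$. For those classes, \eqref{eq:key} and Lemma~\ref{lem:comparison}
give $e(\TL(2,b))=(4\pi)^2$. The argument provides no value for $\eta$.

\subsection{Other critical points}
A sequence of arclength parametrized knots in $\Sym(\TL(2,b))$, $|b|\ge3$,
converges strongly to $\tpc$ up to rigid motions and shifts if and only if its
bending energy tends to $(4\pi)^2$. Sufficiency follows as in the proof of
Theorem~\ref{thm:main}(i), and necessity is clear. Whether $E_\vth$ has
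symmetric critical points in these classes whose bending energy stays away
from $(4\pi)^2$ as $\vth\to0$ is decided neither here nor in~\cite{GiRM}.

\subsection{Other symmetries}
The relation \eqref{eq:flip} was used only to control translations.
Subtracting the mean value does this equally well, so Theorem~\ref{thm:main}
remains true if only \eqref{eq:half} is imposed. For $(a,b)$-torus knots with
$3\le a<b$ and $D_a$-symmetry, \cite[Section~6]{GiRM} predicts $a$ circles
that touch at one point. Our argument does not prove this as it stands. With
the curvature bound $2\pi a$ in place of $4\pi$, the shorter loop at a double
point is only known to have length between $\frac1a$ and $\frac12$, and the
equality case of Lemma~\ref{lem:loop} is no longer forced.

\end{document}
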